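# Compact embeddings of model spaces by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov proved that a model space $K^p_\Theta$ embeds compactly in $L^p(\mu)$ if $\mu$ satisfies the vanishing Carleson condition on the squares that meet a sublevel set of $\Theta$. The converse, when some sublevel set is connected, is due to Cima and Matheson. We give a short proof of both statements. Apart from basic function theory and functional analysis, it uses only the Hardy–Littlewood maximal theorem for $H^p$.

## 1. The theorem

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $m$ normalized Lebesgue measure on $\mathbb T$. For a closed arc $I$, let $cI$ be the concentric arc of measure $c\,m(I)$, and put
$$S(I)=\{r\zeta:\ \zeta\in I,\ 1-m(I)\le r\le 1\}.$$
For an inner function $\Theta$, put
$$K^p_\Theta=H^p\cap\Theta\overline{H^p_0},\qquad \Omega_\varepsilon=\{z\in\mathbb D:|\Theta(z)|<\varepsilon\},$$
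where $H^p_0=zH^p$. As in [3], $\mu$ is a finite positive Borel measure on $\overline{\mathbb D}$. Values on $\mathbb T$ are nontangential limits. The statement $K^p_\Theta\subset L^p(\mu)$ includes their existence $\mu$-almost everywhere.

**Theorem** ([3, Theorem 1.1]). *Let $1<p<\infty$ and $0<\varepsilon<1$. Consider the following conditions.*

*(i) $\mu(S(I))/m(I)\to0$ as $m(I)\to0$, uniformly over the arcs $I$ with $S(I)\cap\Omega_\varepsilon\neq\emptyset$.*

*(ii) $K^p_\Theta$ is compactly embedded in $L^p(\mu)$.*

*Then (i) implies (ii). If $\Omega_\delta$ is connected for some $\delta\in(0,1)$, then (ii) implies (i).*

### Previous proofs

Cohn [5] began the study of these embeddings. Volberg and Treil [10] proved that the embedding is bounded if the ratios in (i) are bounded, and Aleksandrov [1] gave a simpler proof of their theorem. Cima and Matheson [4] proved (ii)⇒(i) under the connectedness hypothesis and asked about (i)⇒(ii).

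Baranov [3] answered their question. His proof uses a weighted Bernstein inequality, which rests on two theorems about integral operators from [2]. It also uses estimates from [2] for $L^q$ norms of reproducing kernels, a Whitney decomposition, finite rank approximation, and Carleson's embedding theorem together with its vanishing version.

Another route to (i)⇒(ii) is to split $\mu$ and apply the Volberg–Treil theorem, with a norm bound, to the part near the boundary spectrum of $\Theta$. I recall an argument of this kind, for all $p>0$, in the journal version of [3]. That route leaves the main work inside the Volberg–Treil theorem.

### What is new

The contribution is the proof, which assumes no embedding theorem and no structure theory of inner functions with connected sublevel sets.

* For (i)⇒(ii), one application of the maximum principle locates the set $\{|f|>\lambda\}$. One integration in $\lambda$ then gives compactness. We truncate the values of $f$, so the measure is never split and no derivative or kernel is estimated. The Volberg–Treil theorem is a by-product.
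* For (ii)⇒(i), the geometric fact we need follows from the maximal theorem applied to one reproducing kernel. This replaces the argument by harmonic measure and Hall's lemma, as found in [8].

The use of tents over level sets of a maximal function comes from the classical proof of Carleson's theorem (see [7, 9]). Formula (2) below is the pseudocontinuation of Douglas, Shapiro and Shields [6]. The statements of Lemmas 2 and 3 are known and go back in substance to [5] and [10]; see the discussion in [8]. I could not consult the full texts of [1], [4], [10] or the journal version of [3], and I claim no priority for the use of reflection in the bounded embedding problem.

## 2. Standard facts

Write $\Omega=\Omega_\varepsilon$ and $\Sigma=\mathbb T\cap\overline\Omega$.

**The maximal theorem.** For $z=r\xi$ with $0\le r\le1$ and $\xi\in\mathbb T$, the *shadow* $J_z$ is the closed arc with centre $\xi$ and measure $1-r$. In particular, $J_z=\{z\}$ for $z\in\mathbb T$. For $f$ analytic in $\mathbb D$, put
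$$Nf(\zeta)=\sup\{|f(z)|:\ z\in\mathbb D,\ \zeta\in J_z\}.$$
This function is lower semicontinuous, being the supremum of the continuous functions $\zeta\mapsto|f(\zeta w)|$ over all $w\in\mathbb D$ with $1\in J_w$. If $\zeta\in J_z$, then $|z-\zeta|\le(1+\pi)(1-|z|)$. The Hardy–Littlewood nontangential maximal theorem [7, Chapter II, §3] therefore gives
$$\|Nf\|_p\le C_p\|f\|_p,\qquad f\in H^p,\quad 0<p<\infty. \tag{1}$$

**Reflection.** Let $f\in K^1_\Theta$. Then $f=\Theta\bar g$ a.e. on $\mathbb T$ for some $g\in H^1_0$, and $|g|=|f|$ there. The formula
$$f(1/\bar z)=\overline{g(z)/\Theta(z)},\qquad z\in\mathbb D\setminus\overline\Omega,\quad z\ne0, \tag{2}$$
continues $f$ analytically across $\mathbb T\setminus\Sigma$. Indeed, $|\Theta|\ge\varepsilon$ near any closed arc in $\mathbb T\setminus\Sigma$. By (1) and dominated convergence, $f(r\zeta)$ and $f(\zeta/r)$ have the same $L^1$ limit on that arc as $r\uparrow1$. Morera's theorem then applies.

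**Weak convergence.** For $1<p<\infty$, the space $K^p_\Theta$ is reflexive. Hence an operator on it is compact if and only if it sends weakly null sequences to norm null sequences. A bounded sequence that tends to zero pointwise in $\mathbb D$ is weakly null.

Conversely, a weakly null sequence tends to zero at every point of $\overline{\mathbb D}\setminus\Sigma$. To see this for $\zeta\in\mathbb T\setminus\Sigma$, note that the functional $f\mapsto f(\zeta)=\lim_{r\uparrow1}f(r\zeta)$ is bounded by the Banach–Steinhaus theorem.

## 3. Proof that (i) implies (ii)

For $f$ and $g$ as in (2), put
$$F=\max(Nf,\ \varepsilon^{-1}Ng).$$

**Lemma 1.** *Suppose that $m\{F>\lambda\}<1$, and let $I_j$ be the closures of the component arcs of the open set $\{F>\lambda\}$. Every point $z_0\in\overline{\mathbb D}\setminus\Sigma$ with $|f(z_0)|>\lambda$ lies in a square $S(I_j)$ that meets $\overline\Omega$.*

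*Proof.* We have $F>\lambda$ on $J_{z_0}$. (If $z_0\in\mathbb T$, use continuity along the radius.) Hence $J_{z_0}$ is contained in some $I_j=\{e^{it}:\alpha\le t\le\beta\}$. This means that $z_0$ lies in the tent
$$T=\{re^{it}:\ r\le1,\ \ \alpha+\pi(1-r)\le t\le\beta-\pi(1-r)\}\subset S(I_j).$$
Note that $0\notin T$, since $m(I_j)<1$.

Suppose that $T\cap\overline\Omega=\emptyset$. By (2), $f$ is analytic in a neighbourhood of the compact set
$$Q=T\cup\{1/\bar z:z\in T\}.$$
The boundary of $Q$ consists of the two slanted sides of $T$ and their reflections. If $z\in\mathbb D$ lies on a slanted side, then $J_z$ contains an endpoint of $I_j$, and $F\le\lambda$ at that endpoint. Therefore
$$|f(z)|\le\lambda,\qquad |f(1/\bar z)|\le\varepsilon^{-1}|g(z)|\le\lambda .$$
By continuity, $|f|\le\lambda$ on all of $\partial Q$. The maximum principle gives $|f(z_0)|\le\lambda$, a contradiction. ∎

Now assume (i). With the convention $\sup\emptyset=0$, put
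$$\omega(t)=\sup\Big\{\frac{\mu(S(I))}{m(I)}:\ 0<m(I)\le t,\ \ S(I)\cap\overline\Omega\ne\emptyset\Big\}.$$
If a small square $S(I)$ meets $\overline\Omega$, then $S(2I)$ meets $\Omega$. So $\omega(t)\to0$ as $t\to0$.

Divide $\mathbb T$ into $n$ equal closed arcs and sum over those that meet $\Sigma$. This gives $\mu(\Sigma)\le\omega(1/n)$, so $\mu(\Sigma)=0$. In particular, every $f\in K^p_\Theta$ is defined $\mu$-almost everywhere.

Let $f\in K^p_\Theta$ with $\|f\|_p\le1$. By (1),
$$\int F^p\,dm\le A:=C_p^p(1+\varepsilon^{-p}).$$
For $\lambda\ge L>A^{1/p}$ we have $\sum_j m(I_j)=m\{F>\lambda\}\le AL^{-p}<1$. Lemma 1 therefore gives
$$\mu\{|f|>\lambda\}\le\omega(AL^{-p})\,m\{F>\lambda\}.$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda\ge L$ to obtain
$$\int|f|^p\,d\mu\ \le\ \int\min(|f|,L)^p\,d\mu+A\,\omega(AL^{-p}). \tag{3}$$

Taking $L$ large shows that the embedding is bounded. Now let $f_n\to0$ weakly, with $\|f_n\|_p\le1$. Then $f_n\to0$ $\mu$-almost everywhere, so (3) and bounded convergence give
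$$\limsup_{n\to\infty}\int|f_n|^p\,d\mu\le A\,\omega(AL^{-p}).$$
Letting $L\to\infty$ proves (ii). ∎

## 4. Proof that (ii) implies (i)

Suppose that $\Omega_\delta$ is connected. Condition (i) becomes stronger as $\varepsilon$ increases, so we may assume $\varepsilon\ge\delta$. We may also assume that $\Omega=\Omega_\varepsilon$ is nonempty.

**Lemma 2.** *The set $\Omega$ is connected.*

*Proof.* Otherwise some component $V$ of $\Omega$ misses $\Omega_\delta$. Put $v=1/|\Theta|-1/\varepsilon$ on $V$ and $v=0$ on $\mathbb D\setminus V$. Then $0\le v\le1/\delta$. Since $|\Theta|=\varepsilon$ on $\mathbb D\cap\partial V$, the function $v$ is continuous and subharmonic in $\mathbb D$. Since $\Theta$ is inner, $v$ has radial limit $0$ almost everywhere. A bounded subharmonic function with these limits is nonpositive. This contradicts $v>0$ on $V$. ∎

We use the reproducing kernels
$$k_a(z)=\frac{1-\overline{\Theta(a)}\Theta(z)}{1-\bar az}\in K^p_\Theta,\qquad \|k_a\|_2^2=\frac{1-|\Theta(a)|^2}{1-|a|^2}.$$
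Given an arc $I$ with centre $\xi$ and measure $h<1/3$, put $a=(1-h)\xi$. For $z\in S(3I)$,
$$|1-\bar az|\le h+|\xi-z|\le(4+3\pi)h\le14h.$$
Hence
$$|k_a(z)|\ge\frac{1-|\Theta(a)|\,|\Theta(z)|}{14h},\qquad z\in S(3I)\cap\mathbb D. \tag{4}$$

**Lemma 3.** *There is $c>0$ such that $1-|\Theta(a)|\ge c$ whenever $S(I)$ meets $\Omega$ and $h$ is small enough.*

*Proof.* Fix $w\in\Omega$ and let $3h<1-|w|$, so that $w\notin S(3I)$. Join a point of $S(I)\cap\Omega$ to $w$ by a path in $\Omega$. Let $\gamma$ be the part of this path up to its first point on $\partial S(3I)$.

The shadows of the points of $\gamma$ cover an arc of measure at least $h$. Indeed, if $\gamma$ ends on the inner circular side of $S(3I)$, the last shadow has measure $3h$. If it ends on a radial side, its radial projection joins $I$ to an endpoint of $3I$.

By (4), $|k_a|\ge(1-\varepsilon)/(14h)$ on $\gamma$. So $Nk_a$ has the same lower bound on an arc of measure $h$, and (1) gives
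$$\frac{(1-\varepsilon)^2}{196\,h}\le\|Nk_a\|_2^2\le C_2^2\,\frac{1-|\Theta(a)|^2}{1-|a|^2}\le 2C_2^2\,\frac{1-|\Theta(a)|}{h}.$$
Take $c=(1-\varepsilon)^2/(392\,C_2^2)$. ∎

Now assume (ii). Let $I$ run through any sequence of arcs with $S(I)\cap\Omega\neq\emptyset$ and $h=m(I)\to0$. Put $f_I=h^{1-1/p}k_a$. Since $p>1$,
$$|k_a(z)|\le\frac2{|1-\bar az|},\qquad \int_{\mathbb T}\frac{dm(\zeta)}{|1-\bar a\zeta|^{p}}=O(h^{1-p}).$$
Thus the functions $f_I$ are bounded in $K^p_\Theta$ and tend to zero pointwise in $\mathbb D$. They are therefore weakly null, and compactness gives $\|f_I\|_{L^p(\mu)}\to0$.

For small $h$, Lemma 3 and (4) give $|f_I|\ge(c/14)\,h^{-1/p}$ on $S(I)\cap\mathbb D$. Passing to radial limits, the same bound holds $\mu$-almost everywhere on $S(I)$. Hence
$$\frac{\mu(S(I))}{m(I)}\le\Big(\frac{14}{c}\Big)^p\int|f_I|^p\,d\mu\longrightarrow0 .$$
This is (i), and the theorem is proved. ∎

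## 5. Two by-products

Neither of these is needed for the theorem.

**The Volberg–Treil theorem.** Suppose only that the ratios in (i) are bounded, so that $M=\omega(1/3)<\infty$. Let $E\subset\Sigma$ be compact. Divide $\mathbb T$ into $n$ equal arcs, sum over those that meet $E$, and let $n\to\infty$. This gives $\mu(E)\le M\,m(E)$. Hence $\int_\Sigma|f|^p\,d\mu\le M\|f\|_p^p$. The derivation of (3) applies to the restriction of $\mu$ to $\overline{\mathbb D}\setminus\Sigma$, and one large value of $L$ bounds the remaining integral. So the embedding is bounded.

**Sufficiency for $0<p\le1$.** For $p<1$, define $K^p_\Theta$ as the closure of $K^1_\Theta$ in $H^p$. Then (i) implies (ii) for $0<p\le1$ as well, with Montel's theorem in place of weak convergence.

The proof of (3) applies unchanged to $f\in K^1_\Theta$ with $\|f\|_p\le1$. Let $\zeta\in\mathbb T\setminus\Sigma$, and take a disc $U$ about $\zeta$ at positive distance from $\Omega$. For some large $\lambda$ independent of $f$, all squares in Lemma 1 have diameter less than this distance. Hence $|f|\le\lambda$ on $U\cap\overline{\mathbb D}$. The same holds for $g(z)/z$, which also belongs to $K^1_\Theta$ and has the same norm as $f$.

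By (2), these functions $f$ are therefore locally uniformly bounded on a fixed neighbourhood of $\overline{\mathbb D}\setminus\Sigma$. This bound and (3) pass to the closure $K^p_\Theta$. By Montel's theorem, any sequence in $K^p_\Theta$ with $\|f_n\|_p^p\le1/2$ has a subsequence that converges pointwise on $\overline{\mathbb D}\setminus\Sigma$. Applying (3) to the differences $f_n-f_k$ shows that this subsequence is Cauchy in $L^p(\mu)$.
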